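# A short proof of the Cooper–Frieze theorems on diffusion limited aggregation in layered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Frieze determined the finish time of directed diffusion limited aggregation on three families of layered graphs, and described the path that finally joins source to sink. We give a short elementary proof of their theorems. One pigeonhole argument gives the finish time in all three families and for all parameter values. The results on the path then follow from a symmetry argument and one second-moment estimate. The proof widens the known parameter ranges and corrects two hypotheses in the original statement.

## 1. Introduction

### The model

A layered graph has layers at *heights* $0,1,\dots,K$, where $K=k+1$. The layer at height $h$ has $N_h$ vertices. The sink is the only vertex at height $0$, and the source is the only vertex at height $K$. (Height $h$ is level $k+1-h$ in [CF].) There are three families.

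* **Equal layers.** Here $N_1=\dots=N_k=N=n/k$, and consecutive layers are completely joined.
* **Growing layers.** Here $N_h=d^{K-h}$ for $1\le h\le K$, with $d\ge2$ and $n=d^k$. Consecutive layers are completely joined.
* **Trees.** This is the complete $d$-ary tree of depth $k$ rooted at the source, with its leaves joined to the sink. The layer sizes are those of growing layers.

Initially only the sink is occupied. Particles leave the source one at a time and move down by a uniform random walk. A particle halts just before the first occupied vertex on its walk, and occupies the vertex where it halts. It is a *child* of the vertex that stopped it, which is its *parent*. The *finish time* $t_f$ is the number of the particle that occupies the source.

Following parents from the source gives the *connecting path* $w_K,\dots,w_0$, with $w_h$ at height $h$. The path is *bare* if each of $w_1,\dots,w_k$ has exactly one child at time $t_f$. Equivalently, the tree rooted at $w_1$ is exactly this path.

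Put $r=\sqrt{2k+2}$. For growing layers, the *top is thin* if at time $t_f$ each height $\lceil r\rceil,\dots,k$ has exactly one occupied vertex. These are the levels $1,\dots,k-\lceil\sqrt{2k+2}-1\rceil$ of [CF]. Finally, let

$$
T_f=\begin{cases}\bigl[(k+1)!\,(n/k)^k\bigr]^{1/(k+1)}&\text{for equal layers},\\[2pt]
\sqrt k\;d^{\,k+3/2-\sqrt{2k+2}}&\text{for growing layers and trees.}\end{cases}
$$

We say that $t_f$ *has order* $x$ if, for every $\omega\to\infty$, we have $x/\omega\le t_f\le\omega x$ with high probability (w.h.p.).

### Previous results

Theorem 1 of Cooper and Frieze [CF] makes the following assertions.

* **(1)** For equal layers with $2\le k\le\sqrt{\log n}/\log\log n$, the finish time has order $T_f$.
* **(2a)** For growing layers with $d,k\to\infty$, under a condition relating $k$ and $\log^2d$ that we discuss below, the finish time has order $T_f$.
* **(2b)** For growing layers, the top is thin w.h.p.
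* **(3)** In both settings, the path is bare w.h.p.

Their Theorem 2 says that on trees the finish time has order $T_f$, both when $d$ is constant and when $d\to\infty$ with $d=o(k)$. This confirms an estimate of Hastings and Halsey [HH] for $d=2$.

I know of no other proof of these theorems. Frieze and Pegden [FP] studied the same process on the Boolean lattice. For a closely related sticking rule on the binary tree, Janson and Thacker [JT] obtained sharper asymptotics, using analytic results on digital search trees.

### Results

Define the geometric means

$$
g_h=(N_0N_1\cdots N_{h-1})^{1/h}\qquad(1\le h\le K).
$$

Let $g=\max_h g_h$, and let $\ell$ be the largest index with $g_\ell=g$.

**Theorem A.** *In all three families, for all parameter values and all $\varepsilon>0$,*

$$
\mathbb P(t_f\le\varepsilon\ell g)\le(e\varepsilon)^\ell
\qquad\text{and}\qquad
\mathbb E\,t_f\le4\ell g .
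$$

*In particular, $t_f$ has order $\ell g$.*

**Corollary B.** *For equal layers, $t_f$ has order $T_f$ with no restriction on $k$. For growing layers and trees, $\ell\in\{\lfloor r\rfloor,\lceil r\rceil\}$ and $t_f$ has order*

$$
T_f\,d^{-(\ell-r)^2/(2\ell)}.
$$

*This is $\Theta(T_f)$ whenever $\log^2d=O(k)$. For constant $d$ it is $\Theta(\sqrt k\,d^{\,k-\sqrt{2k}})$.*

**Theorem C.**

1. *For equal layers with $k\le\log n/(2\log\log n)$, the path is bare w.h.p.*
2. *For growing layers with $d,k\to\infty$ and $k=o(d)$, w.h.p. the top is thin and the path is bare.*
3. *For growing layers with $d,k\to\infty$ and $k/d$ bounded away from $0$, neither property holds w.h.p.*

These results contain Theorems 1 and 2 of [CF], subject to two necessary corrections.

* Assertion (2a) is printed with the hypothesis $k\le\log^2d$, but its proof in Section 4 and the Appendix of [CF] assumes $k\ge\log^2d$. Corollary B proves it under the latter hypothesis. It also gives the true order in the printed range, where (2a) can fail (see Section 5).
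* For growing layers, Theorem C proves (2b) and (3) throughout the printed range $k\le\log^2d$ and far beyond it. They do not hold throughout the range $k\ge\log^2d$. The exact condition is $k=o(d)$.

### What is simpler

The proof in [CF] places the layer occupancies between two auxiliary processes. It proves exponential concentration simultaneously over layers and times. It also establishes a "gap property", that each layer becomes concentrated before the next begins to fill. Equal layers, growing layers, and trees of large and of bounded degree then need separate analyses.

We use none of these steps. Section 2 obtains all the finish-time results at once, without any concentration estimate. It counts a particle that is blocked higher up as progress, so blocking never has to be estimated. Section 3 completes the case of equal layers by symmetry. Only the structure of growing layers needs a fluctuation bound, and a one-sided second-moment bound suffices.

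Some ingredients have precedents. The first-moment bound appears in [FP, CF]. The critical height near $r$ and the uniform choice of a parent appear in [CF]. Level-dependent thresholds and counts of particles at or above a level appear in [FP, Section 3], and Benjamini and Yadin [BY] use a pigeonhole argument over layers. No result of these papers is assumed.

## 2. The finish time

Let $L_h(t)$ be the number of occupied vertices at height $h$ after $t$ particles, so $L_0\equiv1$. Particles after time $t_f$ are discarded and are said to halt at height $\infty$. Let $\sigma_h$ be the first time that $L_h\ge1$. Thus $0=\sigma_0<\sigma_1<\dots<\sigma_K=t_f$.

Write $\mathbb P_t$ for probability given the first $t$ particles. Let $\pi_h(t)$ be the $\mathbb P_t$-probability that particle $t+1$ halts strictly above height $h$.

In each family, the walk's vertex at height $h$ is uniform in its layer. The particle can halt at height $h+1$ only if this vertex is occupied. If the vertex is occupied, the particle must halt above height $h$. Hence, for $0\le h\le k$,

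$$
\mathbb P_t(\text{particle }t+1\text{ halts at height }h+1)\;\le\;\frac{L_h(t)}{N_h}\;\le\;\pi_h(t). \tag{2.1}
$$

### Proof of Theorem A: lower bound

Put $\mu_h(t)=\binom th/(N_0\cdots N_{h-1})$. Then $\mu_0\equiv1$ and

$$
\mu_{h+1}(t)=\frac1{N_h}\sum_{s=0}^{t-1}\mu_h(s). \tag{2.2}
$$

By the left inequality in (2.1) and induction on $h$,

$$
\mathbb E L_h(t)\le\mu_h(t)\le\Bigl(\frac{et}{hg_h}\Bigr)^h\qquad(h\ge1). \tag{2.3}
$$

If $t_f\le t$, then $L_\ell(t)\ge1$. Taking $t=\lfloor\varepsilon\ell g\rfloor$ gives $\mathbb P(t_f\le\varepsilon\ell g)\le(e\varepsilon)^\ell$.

### Proof of Theorem A: upper bound

We use a standard waiting-time bound. Suppose that, between two stopping times, each particle succeeds with conditional probability at least $q$, and at most $m$ successes occur. Then this period has expected length at most $m/q$. Indeed, the expected number of successes is the expected sum of their conditional probabilities. For example, (2.1) gives

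$$
\mathbb E(\sigma_{h+1}-\sigma_h)\le N_h. \tag{2.4}
$$

Give height $h$ the *quota*

$$
b_h=\frac{g^h}{N_0\cdots N_{h-1}}\qquad(0\le h\le K).
$$

Then $b_h\ge1$, $b_0=b_\ell=1$, and $b_{h+1}/b_h=g/N_h$. Suppose for now that

$$
N_i\ge2g\qquad\text{for }1\le i\le\ell-2, \tag{2.5}
$$

so that $b_{i+1}\le b_i/2$ for these $i$.

Say that the process is in *stage* $h$ if $h$ is the largest index in $\{0,\dots,\ell\}$ with $L_h\ge b_h$. The stage starts at $0$, never decreases, and reaches $\ell$ at time $\sigma_\ell$.

During stage $h<\ell$, call a particle a success if it halts above height $h$. By (2.1), this has conditional probability at least $b_h/N_h$. As long as the stage lasts, heights $h+1,\dots,\ell-1$ are below quota and all greater heights are empty. So the number of successes during the stage is at most

$$
b_{h+1}+\dots+b_{\ell-1}+1\le3b_{h+1}.
$$

Each stage $h<\ell$ therefore has expected length at most $3b_{h+1}N_h/b_h=3g$. Hence

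$$
\mathbb E\,\sigma_\ell\le3\ell g. \tag{2.6}
$$

*Equal layers.* Here $g_h=N^{1-1/h}$, so $\ell=K$ and $\sigma_\ell=t_f$. If $N\ge2g$, then (2.6) applies. Otherwise (2.4) gives $\mathbb E\,t_f\le KN\le2\ell g$.

*Growing layers and trees.* Here $\ell\ge2$, since $g_2>g_1$. From $b_{\ell-1}\ge b_\ell$ we get $N_{\ell-1}\ge g$, which implies (2.5). If $\ell<K$, then $b_{\ell+1}\ge b_\ell$ gives $N_\ell\le g$. By (2.4) and (2.6),

$$
\mathbb E\,t_f\le3\ell g+\sum_{h=\ell}^kN_h\le3\ell g+2g\le4\ell g.\qquad\blacksquare
$$

### Proof of Corollary B

For equal layers, $\ell=K$ and $T_f=(K!)^{1/K}g$, which lies between $\ell g/e$ and $\ell g$. (Stirling's formula also gives the form stated in [CF], namely $T_f=\gamma_kn^{k/(k+1)}$ with $\gamma_k\to1/e$.)

For growing layers and trees,

$$
\log_d g_h=K-\frac Kh-\frac{h-1}2=K+\frac12-r-\frac{(h-r)^2}{2h}. \tag{2.7}
$$

This is strictly concave in $h$, with its maximum at $r\in[2,K]$. Hence $\ell\in\{\lfloor r\rfloor,\lceil r\rceil\}$, so $\ell=\Theta(\sqrt k)$, and

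$$
\ell g=\frac{\ell}{\sqrt k}\,T_f\,d^{-(\ell-r)^2/(2\ell)}.
$$

The last factor is $\Theta(1)$ when $\log d=O(\sqrt k)$. For constant $d$, use $\sqrt{2k+2}=\sqrt{2k}+O(1)$. $\blacksquare$

## 3. Children of the connecting path

**Lemma 1.** *For equal or growing layers and $1\le h\le k$,*

$$
\mathbb P(w_h\text{ has more than one child})\le\frac{\mathbb E\,t_f}{N_h}.
$$

*Proof.* Name each occupied vertex by the number of its particle. The vertices of a walk at different heights are independent. So, given the past, particle $s\le t_f$ takes a specified occupied vertex at height $j$ as its parent with probability

$$
\frac1{N_j}\prod_{i>j}\Bigl(1-\frac{L_i(s-1)}{N_i}\Bigr).
$$

The probability of a complete sequence of parents therefore depends only on the sequence of halting heights. Consequently, given all the halting heights, the parents are independent, and a particle $s$ at height $h+1$ has a uniform parent among $L_h(s-1)$ candidates.

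Condition also on the parents of all particles above height $h+1$. This determines $w_{h+1}$. Any other particle $s$ at height $h+1$ has the same parent as $w_{h+1}$ with probability at most $1/L_h(s-1)$. So the probability in the lemma is at most

$$
\mathbb E\sum_{\substack{s\le t_f\\ s\text{ halts at height }h+1}}\frac1{L_h(s-1)}
\;\le\;\sum_{s\ge1}\frac{\mathbb P(t_f\ge s)}{N_h}
=\frac{\mathbb E\,t_f}{N_h},
$$

where the inequality is (2.1). $\blacksquare$

**Proof of Theorem C(1).** By Theorem A, $\mathbb E\,t_f\le4KN^{1-1/K}$. By Lemma 1, the path fails to be bare with probability at most

$$
4kKN^{-1/K}\le8K^2n^{-1/K}.
$$

For $k\le\log n/(2\log\log n)$ we have $n^{-1/K}\le(1+o(1))/\log^2n$, so this bound tends to $0$. $\blacksquare$

## 4. The structure of growing layers

In this section the graph has growing layers and $d,k\to\infty$. Put $p=\lceil r\rceil-1$, so that $p<r\le p+1$. We may assume that $3\le p<k$.

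We will show that height $p$ receives only $o(d)$ particles. By (2.3), it suffices to show that the process finishes while $\mu_p(t)$ is still $o(d)$.

As in Section 2, we count blocked particles as progress. Let $M_h(t)$ be the number of the first $t$ particles that halt at height *at least* $h$. Then

$$
\pi_h(t)\ge\min\Bigl\{\frac{M_h(t)}{N_h},\frac12\Bigr\}\qquad(1\le h\le k). \tag{4.1}
$$

To see this, suppose $\pi_h(t)\le1/2$, which implies $t<t_f$. Split according to the lowest height $i\ge h$ at which the full walk meets an occupied vertex:

$$
\pi_h=\sum_{i\ge h}\frac{L_i}{N_i}\prod_{h\le j<i}\Bigl(1-\frac{L_j}{N_j}\Bigr)
\ge\frac{L_h}{N_h}+\frac12\sum_{i>h}\frac{L_i}{N_i}\ge\frac{M_h}{N_h}.
$$

Here we used that each product is at least $1-\pi_h$, and that $N_i\le N_h/2$ for $i>h$.

**Lemma 2.** *If $16T\le pN_{p-1}$, then for $1\le h\le p$ and $0\le t\le T$,*

$$
\mathbb E\bigl(\mu_h(t)-M_h(t)\bigr)^+\le2\sqrt{\mu_h(t)}.
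$$

*Proof.* The case $h=1$ holds because $M_1(t)=\mu_1(t)=t$. Assume the claim for some $h<p$.

The sequence $(i+1)N_i$ decreases for $i\ge1$, so $16T\le(i+1)N_i$ for $1\le i<p$. Hence, for $s<T$,

$$
\frac{\mu_h(s)}{N_h}\le\prod_{i=1}^h\frac T{iN_i}\le\frac12,
\qquad
\mu_{h+1}(s+1)=\frac{(s+1)\,\mu_h(s)}{(h+1)N_h}\le\frac{\mu_h(s)}{16}. \tag{4.2}
$$

Put $q_s=\min\{M_h(s),\mu_h(s)\}/N_h$. By (4.1) and (4.2), $q_s\le\pi_h(s)$. If particle $s+1$ halts above height $h$, mark it with probability $q_s/\pi_h(s)$. Given the past, it is then marked with probability exactly $q_s$.

Let $X$ count the marked particles among the first $t$. Since $X\le M_{h+1}(t)$, (2.2) gives

$$
\bigl(\mu_{h+1}(t)-M_{h+1}(t)\bigr)^+\le\Bigl|X-\sum_{s<t}q_s\Bigr|+\sum_{s<t}\frac{(\mu_h(s)-M_h(s))^+}{N_h}. \tag{4.3}
$$

Now $X-\sum_{s<t}q_s$ is a sum of martingale differences, with second moment at most $\sum_{s<t}\mathbb E\,q_s\le\mu_{h+1}(t)$. So the first term on the right of (4.3) has mean at most $\sqrt{\mu_{h+1}(t)}$.

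By induction, the $s$-th summand of the second term has mean at most $2\sqrt{\mu_h(s)}/N_h$. When $\mu_h(s)>0$, (2.2) and (4.2) give

$$
\sqrt{\mu_{h+1}(s+1)}-\sqrt{\mu_{h+1}(s)}
\ge\frac{\mu_h(s)/N_h}{2\sqrt{\mu_{h+1}(s+1)}}
\ge\frac{2\sqrt{\mu_h(s)}}{N_h}.
$$

Telescoping shows that the second term also has mean at most $\sqrt{\mu_{h+1}(t)}$. $\blacksquare$

**Lemma 3.** *W.h.p. $L_p(t_f)\le d^{7/8}$.*

*Proof.* Put $a=d^{3/4}$, and let $T$ be the least positive integer with $\mu_p(T)\ge a$. For $t\ge p$ we have

$$
\Bigl(\frac t{pg_p}\Bigr)^p\le\mu_p(t)\le\Bigl(\frac{et}{pg_p}\Bigr)^p.
$$

Since $p\ge3$, this gives $pg_p/e\le T\le\lceil pg_pd^{1/4}\rceil$. By (2.7), $\log_d(g_p/N_p)=(p+1)/2-K/p$. This lies in $[-2/3,1/2]$, because $p^2<2K\le(p+1)^2$. Thus

$$
e^{-1}d^{-2/3}N_p\le T/p\le2d^{3/4}N_p. \tag{4.4}
$$

As $N_p\ge d$ and $N_{p-1}=dN_p$, for large $d$ we have $T\ge2p$ and $16T\le pN_{p-1}$.

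By Lemma 2 and Markov's inequality, $M_p(T)\ge a/2$ with probability at least $1-4/\sqrt a$. On this event, either $L_p(T)\ge a/2$ or height $p+1$ is already occupied. In both cases, (2.1) and the waiting-time bound show that the conditional expected time remaining until $t_f$ is at most

$$
\frac{2N_p}a+\sum_{h=p+1}^kN_h\le\frac{4N_p}a=o(T/p).
$$

The last step uses (4.4). So w.h.p. $t_f\le T':=\lfloor T+T/p\rfloor$.

Finally, by (2.3), the minimality of $T$, and $T\ge2p$,

$$
\mathbb E L_p(T')\le\mu_p(T')\le\mu_p(T-1)\Bigl(\frac{T'-p+1}{T-p}\Bigr)^p\le a\Bigl(1+\frac3p\Bigr)^p\le e^3a.
$$

Since $a=o(d^{7/8})$, Markov's inequality finishes the proof. $\blacksquare$

**Proof of Theorem C(2).** Call a particle *extra* if it halts at a height above $p$ that already has an occupied vertex. The top is thin exactly when there is no extra particle.

Let $p<H\le k$ and $\sigma_H\le t<\sigma_{H+1}$. Suppose that no particle has been extra so far, and that $L_p(t)\le d^{7/8}$. Then $L_{p+1}(t)=\dots=L_H(t)=1$. By (2.1), the next particle is extra with probability at most

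$$
\frac{d^{7/8}}{N_p}+\sum_{h=p+1}^{H-1}\frac1{N_h}\le\frac{d^{7/8}}{N_p}+\frac2{dN_H}.
$$

By (2.4), the expected number of such times $t$ is at most $N_H$. Together with Lemma 3, this gives

$$
\mathbb P(\text{top not thin})
\le o(1)+\sum_{H=p+1}^kN_H\Bigl(\frac{d^{7/8}}{N_p}+\frac2{dN_H}\Bigr)
\le o(1)+2d^{-1/8}+\frac{2k}d=o(1).
$$

If the top is thin, then each of $w_p,\dots,w_k$ has exactly one child. For the remaining vertices, (2.7) gives $g\le d^{K+1/2-r}\le N_{p-1}/\sqrt d$. By Lemma 1 and Theorem A, the probability that one of $w_1,\dots,w_{p-1}$ has a second child is at most

$$
\sum_{h=1}^{p-1}\frac{4\ell g}{N_h}\le\frac{8\ell}{\sqrt d}=O\bigl(\sqrt{k/d}\,\bigr)=o(1).\qquad\blacksquare
$$

This completes the proof of the Cooper–Frieze theorems.

## 5. Why the two corrections are needed

**Assertion (2a) can fail when $k\le\log^2d$.** Take $k+1=j(j+1)/2$ and $d=2^k$, with $j\to\infty$. Then $r=\sqrt{j(j+1)}$, so $|\ell-r|\to1/2$. By Corollary B, $t_f$ has order

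$$
T_f\,2^{-(1+o(1))j/16}=T_f\exp\bigl(-\Theta(\log^{1/4}n)\bigr).
$$

So the bound $t_f\ge T_f/\omega$ fails w.h.p., even when $\omega$ is a fixed power of $\log n$.

**Proof of Theorem C(3).** Let $p<H\le k$. After time $\sigma_H$, wait for the next particle that halts at height at least $H$. During this wait, each particle halts at height $H+1$ with probability $1/N_H$. It halts at height $H$ with probability at least

$$
\Bigl(1-\frac1{N_H}\Bigr)\frac1{N_{H-1}}\ge\frac1{2dN_H}.
$$

Given the past at time $\sigma_H$, the awaited particle therefore halts at height $H+1$ with probability at most $(1+\frac1{2d})^{-1}$. A thin top requires this outcome for every $H$. Hence

$$
\mathbb P(\text{top thin})\le\Bigl(1+\frac1{2d}\Bigr)^{-(k-p)}.
$$

Since $p=o(k)$, this is bounded away from $1$ when $k/d$ is bounded away from $0$.

Lemma 3 assumed no relation between $k$ and $d$. Together with (2.1) and (2.4), it gives

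$$
\mathbb P\bigl(L_{p+1}(t_f)\ge2\bigr)\le o(1)+\frac{d^{7/8}}{N_p}\sum_{H=p+1}^kN_H=o(1).
$$

If $L_{p+1}(t_f)=1$, then every occupied vertex above height $p+1$ descends from $w_{p+1}$, so a bare path forces a thin top. Thus $\mathbb P(\text{path bare})\le\mathbb P(\text{top thin})+o(1)$, which is also bounded away from $1$. $\blacksquare$
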